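\documentclass[reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[top=3cm,bottom=2.5cm,right=2.5cm,left=2.5cm]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{problem}[theorem]{Problem}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\W}{\mathcal{W}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\pp}{\mathfrak{p}}
\newcommand{\SL}{\mathrm{SL}(2,\mathbb{Z})}

\begin{document}

\title[Congruence Families For Fractional Partition Functions]{Congruence Families For Fractional Partition Functions At Infinitely Many Primes}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
Let $p_{\alpha}(n)$ be the coefficient of $q^n$ in $(q;q)_{\infty}^{\alpha}$. Chan and Wang studied these numbers for rational $\alpha$ in search of Ramanujan congruences modulo powers of primes larger than 11. We prove that every prime supports a congruence family, modulo all of its powers, for infinitely many non-integral $\alpha$. We also prove that for a dense set of exponents between 4 and 28, a single function $p_{\alpha}$ has such families at a positive proportion of all primes. Both results come from an estimate in terms of the base $\ell$ digits of $-\alpha/24$, which we obtain by localizing the ring of modular forms along the Hasse invariant. At the primes 2 and 3 we find the exact modulus, and deduce Brent's conjecture on the constant terms of $\Delta^{-s}$ and $j^s$.
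\end{abstract}

\maketitle

\section{Introduction}

\subsection{Fractional Partition Functions}

For a rational number $\alpha$, the fractional partition function $p_{\alpha}(n)$ is defined by
\begin{align}
\sum_{n=0}^{\infty}p_{\alpha}(n)q^n := (q;q)_{\infty}^{\alpha}=\prod_{m=1}^{\infty}(1-q^m)^{\alpha}.
\end{align}
Thus $p_{-1}(n)=p(n)$ counts the partitions of $n$, and $p_{24}(n)=\tau(n+1)$. For fixed $n$, the coefficient $p_{\alpha}(n)$ is an integer-valued polynomial in $\alpha$. It is therefore a continuous function $\Z_{\ell}\rightarrow\Z_{\ell}$ of $\alpha$, for each prime $\ell$.

Write $v$ for the $\ell$-adic valuation. For $\alpha\in 24\Z_{\ell}$ and $r\ge 1$, put
\begin{align}
e_r(\alpha,\ell):=\min\left\{ v\left(p_{\alpha}(n)\right) : n\ge 0,\ n\equiv -\alpha/24 \pmod{\ell^r} \right\}.
\end{align}
We say that $p_{\alpha}$ has a \textit{congruence family at} $\ell$ if $e_r(\alpha,\ell)\rightarrow\infty$ as $r\rightarrow\infty$.

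Chan and Wang \cite{CW} began the systematic study of $p_{\alpha}$ for non-integral $\alpha$. Their stated aim was to find congruences modulo powers of primes $\ell>11$. They proved that
\begin{align}
p_{-1/2}(289n+283)\equiv 0\pmod{289},\label{cw289}
\end{align}
and conjectured a list of further congruences, each with a fixed modulus. The full counterpart of Ramanujan's conjectures is the following question.

\begin{problem}\label{prob}
Which primes $\ell$ support a congruence family for some $p_{\alpha}$ with $\alpha\in\Q\setminus\Z$? Can one such function have congruence families at infinitely many primes?
\end{problem}

We show that every prime does, and that the answer to the second question is yes.

\subsection{A Brief History of Congruences For Powers of Euler's Product}

Ramanujan's conjectures for $p(n)$, as corrected and proved by Watson \cite{Watson} and Atkin \cite{Atkin67}, read
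\begin{align}
e_r(-1,5)\ge r,\qquad e_r(-1,7)\ge \lfloor r/2\rfloor+1,\qquad e_r(-1,11)\ge r.\label{ram}
\end{align}
Ahlgren and Boylan \cite{AB} proved that $e_1(-1,\ell)=0$ for all $\ell\ge 13$. Families for other integral exponents were given by Atkin \cite{Atkin68} at the primes $2,3,5,7$, and by Gordon \cite{Gordon} at 11. These proofs treat one prime at a time, using explicit computations on the curve $\mathrm{X}_0(\ell)$.

A few integral exponents have families at infinitely many primes. For $\alpha=3$ this follows from Jacobi's identity. For $\alpha\in\{4,6,8,10,14,26\}$ it holds because $\eta^{\alpha}$ is a combination of forms with complex multiplication \cite{Serre85}. In all of these cases the series is lacunary. No such explanation is available for non-integral $\alpha$. Indeed, the formula for the denominator of $p_{\alpha}(n)$ in \cite[Theorem 1.1]{CW} shows that no coefficient vanishes.

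The known congruences for non-integral exponents generally come from an $\ell$-adically close integral exponent. Work in this direction includes that of Xia and Zhu \cite{XZ}, who proved some of the conjectures of Chan and Wang, and that of Baruah and Das \cite{BD}. The closest result to ours is due to Bevilacqua, Chandran, and Choi \cite{BCC}. Under conditions on an integer $1\le k<\ell$, which include that $\ell$ not divide a certain Hecke determinant, they show that
\begin{align*}
e_r(\alpha,\ell)\ge r\quad\text{ for } 1\le r\le v(24k-\alpha).
\end{align*}
For a given non-integral $\alpha$ this reaches finitely many powers of $\ell$, and they prove that it applies to only finitely many primes. We know of no earlier congruence family for a non-integral rational exponent, at any prime.

Our approach is to approximate $\eta^{\alpha}$ by $\Delta^u$, with $u\rightarrow\alpha/24$ in $\Z_{\ell}$, and to iterate the Hecke operator $T_{\ell}$. The weight $12u$ is unbounded, so we need an estimate for $T_{\ell}$ which is uniform in the weight, and valid for all $\ell\ge 5$. Estimates of this kind belong to the theory of overconvergent forms of Dwork and Katz \cite{Katz}, and were made quantitative by Wan \cite{Wan}. We derive the precise version that we need from two modular equations.

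A power of $\ell$ is then gained whenever the iteration lands in a space of modular forms which is zero. This principle is familiar in integral weight; see \cite{Serre73}, \cite{JMO}, \cite{BCC}. For a non-integral exponent and a large prime, the first step lands in a space of dimension comparable to $\ell$. The new observation is that a \textit{later} step can return to the small weight $\alpha/2$, with an order at the cusp which no form of that weight can have. Whether this happens depends only on a residue class of $\ell$.

\subsection{Main Theorems}

\begin{theorem}\label{ThmPrimes}
Let $\alpha=a/b$ be in lowest terms with $b\ge 1$, and let $\ell>28b$ be prime. Suppose that one of the following holds, and define $h$ accordingly:
\begin{align*}
&\text{\rm (i)} && 2\mid b, && 4<\alpha<12, && \ell\equiv 6b-1 \pmod{12b}, && h=4;\\
&\text{\rm (ii)} && 3\mid b, && 4<\alpha<16, && \ell\equiv 4ab-1 \pmod{12b}, && h=6;\\
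&\text{\rm (iii)} && 6\mid b, && 4<\alpha<28, && \ell\equiv -2ab-1 \pmod{12b}, && h=12.
\end{align*}
Then for all $s\ge 1$ and $n\ge 0$,
\begin{align*}
24n+\alpha\equiv 0\pmod{\ell^{h(s-1)+2}}\quad\Longrightarrow\quad p_{\alpha}(n)\equiv 0\pmod{\ell^s}.
\end{align*}
\end{theorem}

Each of these residue classes is prime to $12b$. By Dirichlet's theorem, each of these functions has congruence families at a set of primes of positive density. Theorem \ref{ThmCritical} gives a more general criterion. For example, it shows that for every prime $\ell\ge 59$ with $\ell\equiv 3\pmod 8$,
\begin{align}
16n+3\equiv 0\pmod{\ell^{4s-2}}\quad\Longrightarrow\quad p_{9/2}(n)\equiv 0\pmod{\ell^s}.\label{ex92}
\end{align}
It also shows that $p_{14/3}$ has congruence families at a set of primes of density $7/12$.

In the next theorem we fix the prime instead.

\begin{theorem}\label{ThmEvery}
Let $\ell\ge 5$ be prime.
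\begin{enumerate}
\item The non-integral rational $\alpha\in\Z_{\ell}$ for which $p_{\alpha}$ has a congruence family at $\ell$ are dense in $\Z_{\ell}$.
\item If $\ell\not\equiv 1\pmod{12}$, then infinitely many non-integral rational $\alpha\in\Z_{\ell}$ satisfy $e_r(\alpha,\ell)\ge r$ for all $r\ge 1$.
\end{enumerate}
\end{theorem}

Both theorems rest on a rule for reading congruences from the digits of the exponent. Write
\begin{align}
\beta:=\frac{\alpha}{24},\qquad -\beta=\sum_{i\ge 0}d_i\ell^i\quad (0\le d_i<\ell),\qquad \delta_r:=\sum_{i<r}d_i\ell^i.\label{digits}
\end{align}
Let $\W:=\{0,4,6,8,\dots\}$ be the semigroup of weights of nonzero modular forms of level 1. For $\ell\ge 5$ and an even integer $n$, let $\omega(n)$ be the least element of $\W$ which is congruent to $n$ modulo $\ell-1$. Define
\begin{align}
w_i:=\omega\left(-12(d_0+\dots+d_{i-1})\right),\qquad t_i:=\frac{\ell w_{i+1}-w_i+12d_i}{\ell-1},\label{wt}
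\end{align}
so that $w_0=0$. The number $\ell w_{i+1}+12d_i$ lies in $\W$ and is congruent to $w_i$ modulo $\ell-1$. Hence $t_i$ is a nonnegative integer.

\begin{definition}
Put $\epsilon_i:=1$ if $i\ge 1$ and $t_{i-1}\in\{0,1,2,\ell+2,\ell+3\}$, and $\epsilon_i:=0$ otherwise. An index $i\ge 0$ is \textit{productive} if $t_i-\epsilon_i\ge \ell+2$. We denote by $A_r$ the number of productive indices $i<r$.
\end{definition}

\begin{theorem}\label{ThmDigits}
For every prime $\ell\ge 5$, every $\alpha\in\Z_{\ell}$, and every $r\ge 1$, we have $e_r(\alpha,\ell)\ge A_r$.
\end{theorem}

For $\ell=5,7$ all the $w_i$ are zero, and $A_r$ is just the number of $i<r$ with $d_i\ge \ell-2$. For $\alpha=-1$ the theorem returns all three bounds in (\ref{ram}). It also places (\ref{cw289}), and several congruences of \cite[Conjecture 3.2]{CW}, in infinite families.

\begin{corollary}\label{CorCW}
For all $s\ge 1$ and $n\ge 0$:
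\begin{align*}
\text{if } 48n\equiv 1\pmod{7^{s}},&\text{ then } p_{-1/2}(n)\equiv 0\pmod{7^{s}};\\
\text{if } 48n\equiv 1\pmod{17^{4s-2}},&\text{ then } p_{-1/2}(n)\equiv 0\pmod{17^{2s}};\\
\text{if } 72n\equiv 1\pmod{19^{6s-4}},&\text{ then } p_{-1/3}(n)\equiv 0\pmod{19^{2s}}.
\end{align*}
\end{corollary}

At the three smallest primes we can say more.

\begin{theorem}\label{ThmSmall}
Let $\alpha\in 24\Z_{\ell}$ and $r\ge 1$.
\begin{enumerate}
\item If $\ell=2$, then $e_r(\alpha,2)=v(p_{\alpha}(\delta_r))=3(d_0+\dots+d_{r-1})$.
\item If $\ell=3$, then $e_r(\alpha,3)=v(p_{\alpha}(\delta_r))=d_0+\dots+d_{r-1}$.
\item If $\ell=5$, then $e_r(\alpha,5)=A_r$ if and only if no $i<r$ has both $d_i\ge 3$ and $d_{i+1}\equiv d_0+3\pmod 5$.
\end{enumerate}
\end{theorem}

At 2 and 3, then, there is a congruence family exactly when $-\beta$ is not a nonnegative integer. This completes the answer to Problem \ref{prob}. The excluded exponents give a formula which Brent conjectured from numerical evidence in 1998 \cite{Brent98}; see also \cite{Brent23}.

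\begin{corollary}\label{CorBrent}
Let $s\ge 1$, and let $\Sigma_{\ell}(s)$ be the sum of the base $\ell$ digits of $s$. The constant terms of $\Delta^{-s}$ and of $j^s$ have $2$-adic valuation $3\Sigma_2(s)$ and $3$-adic valuation $\Sigma_3(s)$.
\end{corollary}

For $\ell\ge 5$ our conditions for a congruence family are sufficient, but not necessary. A complete list of the pairs $(\alpha,\ell)$ would include, for $\alpha=24$, a list of the primes dividing their own value $\tau(\ell)$.

In Section \ref{basic} we reduce to powers of $\Delta$ and prove the two modular equations. In Section \ref{algebra} we use them to bound the matrix of the Hecke operator. Section \ref{main} contains the proofs of Theorems \ref{ThmDigits}, \ref{ThmPrimes}, and \ref{ThmEvery}, in that order. Section \ref{small} treats the primes 2, 3, and 5 by means of a Hauptmodul. The Appendix gives the digits needed for (\ref{ram}) and Corollary \ref{CorCW}.

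\section{Basic Theory}\label{basic}

\subsection{Preliminaries}

Until Section \ref{small}, we fix a prime $\ell\ge 5$ and write $\OO:=\Z_{(\ell)}$. Let $q=e^{2\pi i\tau}$, let $\eta=q^{1/24}(q;q)_{\infty}$, and let $\Delta=\eta^{24}$. Denote by $M_k$ the module of holomorphic modular forms of weight $k$ for $\SL$ with coefficients in $\OO$, and by $E_k$ the Eisenstein series with constant term 1. Set
\begin{align*}
E:=E_{\ell-1},\qquad S:=\bigoplus_k M_k.
\end{align*}
We use the following standard facts; see \cite[Section 3]{SD}. The last is due to Igusa.

\begin{theorem}\label{igusa}
The ring $S$ is the polynomial ring $\OO[E_4,E_6]$. The form $E$ lies in $S$, and its $q$-expansion is congruent to $1$ modulo $\ell$. Its image $\overline{E}$ in the polynomial ring $S/\ell S=\mathbb{F}_{\ell}[E_4,E_6]$ has no repeated factor.
\end{theorem}

The form $\eta^2$ has weight 1 and a character $\chi$ of order 12. This character is trivial on $\Gamma(12)$, and every character of $\SL$ is a power of it.

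\begin{definition}
A modular form of integral weight for $\SL$, with any character, is \textit{admissible} if it is holomorphic on the upper half plane and its expansion lies in $\OO((q^{1/12}))$.
\end{definition}

The exponents of an admissible form $F$ with character $\chi^a$ lie in $a/12+\Z$. If $c$ is large and $12\mid a+c$, then $\eta^{2c}F\in S$. Thus every admissible form belongs to the ring
\begin{align*}
R:=S[\eta^{-2}].
\end{align*}

For $F$ of weight $k$ and a matrix $B=\left(\begin{smallmatrix} a & b\\ c & d\end{smallmatrix}\right)$ of positive determinant, we put
\begin{align*}
(F|B)(\tau):=(\det B)^k(c\tau+d)^{-k}F(B\tau).
\end{align*}
This is a right action, and $(FG)|B=(F|B)(G|B)$. Choose $\sigma\in\SL$ with $\sigma\equiv\left(\begin{smallmatrix} \ell & 0\\ 0 & \ell\end{smallmatrix}\right)\pmod{12}$, and set
\begin{align*}
B_{\mu}:=\begin{pmatrix} 1 & 12\mu\\ 0 & \ell\end{pmatrix}\quad (0\le \mu<\ell),\qquad B_{\ell}:=\sigma\begin{pmatrix} \ell & 0\\ 0 & 1\end{pmatrix}.
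\end{align*}
These matrices represent the orbits of $\SL$, acting on the left, on the integer matrices of determinant $\ell$. All of them are congruent to $B_0$ modulo 12. Since $\chi(\sigma)^2=1$, an admissible $F$ of weight $k$ has $F|B_{\ell}=\pm\ell^kF(\ell\tau)$.

Let $U\left(\sum c_nq^n\right):=\sum c_{\ell n}q^n$. The Hecke operator $T=T_{\ell}$ acts on $M_K$, for $K>0$, by
\begin{align}
T(f)=\frac{1}{\ell}\sum_{\mu=0}^{\ell}f|B_{\mu}=U(f)+\ell^{K-1}f(\ell\tau).\label{hecke}
\end{align}

\subsection{Proof Setup}

We first pass from fractional exponents to integral ones.

\begin{lemma}\label{reduction}
Let $A\ge 0$. Suppose that $T^r(\Delta^u)\in\ell^AM_{12u}$ for every positive integer $u\equiv\beta\pmod{\ell^r}$. Then $e_r(\alpha,\ell)\ge A$.
\end{lemma}

\begin{proof}
Fix $n\equiv-\beta\pmod{\ell^r}$. By continuity we can choose an integer $u\equiv\beta\pmod{\ell^r}$ with $12u>A$ and $p_{24u}(n)\equiv p_{\alpha}(n)\pmod{\ell^A}$. Now $p_{24u}(n)$ is the coefficient of $q^{(n+u)/\ell^r}$ in $U^r(\Delta^u)$. By (\ref{hecke}), this series is congruent to $T^r(\Delta^u)$ modulo $\ell^{12u-1}$.
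\end{proof}

\subsection{The Modular Equations}

For an admissible form $F$, define
\begin{align*}
\Phi_F(X):=\prod_{\mu=0}^{\ell}\left(X-F|B_{\mu}\right).
\end{align*}
We need this polynomial for $\eta^2$, and for the weight 0 function $H:=E/\eta^{2(\ell-1)}$. It will be enough to know it modulo $\ell$, and for this we use Kronecker's argument.

\begin{lemma}\label{modeq}
For every admissible $F$ we have $\Phi_F\in R[X]$. Moreover, for a suitable sign,
\begin{align}
\Phi_{\eta^2}(X)&\equiv X^{\ell+1}-E\eta^2X \pmod{\ell R[X]},\label{modeq1}\\
\Phi_H(X)&\equiv (X^{\ell}-H)(X\pm H^{\ell})\pmod{\ell R[X]}.\label{modeq2}
\end{align}
\end{lemma}

\begin{proof}
Let $F$ have weight $k$ and character $\psi$, and let $\gamma\in\SL$. We have $B_{\mu}\gamma=\gamma_{\mu}B_{\pi(\mu)}$ for a permutation $\pi$ and some $\gamma_{\mu}\in\SL$. Modulo 12 we have $\gamma_{\mu}\equiv B_0\gamma B_0^{-1}$, so that $\psi(\gamma_{\mu})$ does not depend on $\mu$. Thus $\gamma$ permutes the functions $F|B_{\mu}$ up to a common root of unity. It follows that the coefficient of $X^{\ell+1-i}$ in $\Phi_F$ is a modular form of weight $ik$ with a character.

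Write $F=\sum c_nq^{n/12}$ and $\zeta=e^{2\pi i/\ell}$. For $\mu<\ell$ we have $F|B_{\mu}=\sum c_n\zeta^{\mu n}q^{n/(12\ell)}$. The product of $X-F|B_{\mu}$ over $\mu<\ell$ is fixed by the Galois group of $\Q(\zeta)$, so its Fourier coefficients lie in $\OO$. Modulo $1-\zeta$ it equals $(X-F|B_0)^{\ell}\equiv X^{\ell}-F$. Therefore the coefficients of $\Phi_F$ are admissible, and as $q$-expansions
\begin{align*}
\Phi_F(X)\equiv (X^{\ell}-F)(X\pm\ell^kF^{\ell})\pmod{\ell}
\end{align*}
whenever $k\ge 0$. Since $E\equiv 1$, this gives (\ref{modeq1}) and (\ref{modeq2}) as congruences of $q$-expansions. Here and below, $\Phi_F$ is only taken for forms of weight $k\ge 0$.

In each of the two congruences, corresponding coefficients have the same weight. A nonzero coefficient on the right is nonzero modulo $\ell$. It therefore shares an exponent with the coefficient on the left, and has the same character. So the difference of corresponding coefficients is $\ell$ times an admissible form.
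\end{proof}

\section{Algebra Structure}\label{algebra}

\subsection{Localized Rings}

Let $\mathcal{P}$ be the set of prime ideals $\pp=(\ell,P)$ of $S$, where $P$ lifts an irreducible factor of $\overline{E}$. By Theorem \ref{igusa}, the localization $S_{\pp}$ is a regular local ring of dimension 2, with regular parameters $\ell$ and $E$. Filter it by giving these parameters the orders 1 and $\ell/(\ell+1)$. The associated graded ring is the polynomial ring in the images of $\ell$ and $E$ over the residue field. The order function is thus a valuation $\nu_{\pp}$, nonnegative on $S_{\pp}$, with
\begin{align*}
\nu_{\pp}(\ell)=1,\qquad \nu_{\pp}(E)=\frac{\ell}{\ell+1}.
\end{align*}
We extend $\nu_{\pp}$, in any manner, to the field of meromorphic functions on the upper half plane which are algebraic over $\Q(E_4,E_6)$.

The polynomial $\Delta=(E_4^3-E_6^2)/1728$ is irreducible modulo $\ell$. It does not divide $\overline{E}$, because $E$ has constant term 1. Hence $\nu_{\pp}(\eta^2)=0$, and $\nu_{\pp}$ is nonnegative on $R$.

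\begin{lemma}\label{conjugates}
Let $\pp\in\mathcal{P}$ and $0\le\mu\le\ell$. For every $g\in M_k$,
\begin{align*}
\nu_{\pp}(g|B_{\mu})\ge\frac{k}{\ell+1},\qquad\text{and}\qquad \nu_{\pp}(E|B_{\mu})\ge\frac{\ell}{\ell+1}.
\end{align*}
\end{lemma}

\begin{proof}
We have $\nu_{\pp}(E\eta^2)=\nu_{\pp}(H)=\ell/(\ell+1)$. By (\ref{modeq1}) and (\ref{modeq2}), the coefficient of $X$ in $\Phi_{\eta^2}$ or $\Phi_H$ has valuation at least $\ell/(\ell+1)$. Every other coefficient, apart from the leading one, has valuation at least 1. In particular, the coefficient of $X^{\ell+1-i}$ has valuation at least $i/(\ell+1)$. The roots $\eta^2|B_{\mu}$ and $H|B_{\mu}$ therefore have valuation at least $1/(\ell+1)$.

The bound for $E$ now follows from $E=H\cdot(\eta^2)^{\ell-1}$. For the other bound, write $g=G\cdot(\eta^2)^k$ with $G$ admissible of weight 0. By Lemma \ref{modeq}, $G|B_{\mu}$ is integral over $R$, and so has nonnegative valuation.
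\end{proof}

\subsection{A Triangular Basis}

Fix a positive integer $u$, and let $K:=12u$. For each $w\in\W$, choose a monomial $G_w$ of weight $w$ in $E_4$ and $E_6$. For $0\le m\le u$, define
\begin{align*}
\kappa(m)&:=12m+\omega(K-12m), & g_m&:=\Delta^mG_{\omega(K-12m)}\in M_{\kappa(m)},\\
s(m)&:=\frac{K-\kappa(m)}{\ell-1}, & b_m&:=g_mE^{s(m)}\in M_K.
\end{align*}
Since $K-12m\in\W$, each $s(m)$ is a nonnegative integer. We have $b_m=q^m+\cdots$ and $b_u=\Delta^u$. The function $\kappa$ is nondecreasing, because $\omega(n)\le 12+\omega(n-12)$.

Let $k\le K$ with $k\equiv K\pmod{\ell-1}$. Then $\kappa(m)\le k$ holds exactly when $k-12m\in\W$, that is, when $m<\operatorname{rank} M_k$. By comparing leading terms we see that
\begin{align}
\left\{g_mE^{(k-\kappa(m))/(\ell-1)} : \kappa(m)\le k\right\}\ \text{ is an $\OO$-basis of } M_k.\label{basis}
\end{align}
In particular, the $b_m$ form a basis of $M_K$. The valuations $\nu_{\pp}$ control the coordinates in this basis.

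\begin{lemma}\label{orthogonal}
Let $f=\sum_m a_mb_m$ with $a_m\in\OO$. Then
\begin{align*}
\min_{\pp\in\mathcal{P}}\nu_{\pp}(f)=\min_m\left(v(a_m)+\frac{\ell\, s(m)}{\ell+1}\right).
\end{align*}
\end{lemma}

\begin{proof}
The left side is clearly at least the right side. For the converse, take $f\neq 0$ and collect the terms with equal $s(m)$. This gives
\begin{align*}
f=\sum_s \ell^{v_s}h_sE^s,
\end{align*}
where $h_s$ is an $\OO$-combination of the $g_m$ with $s(m)=s$, having at least one unit coefficient. Apply (\ref{basis}) in the weights $k=K-s(\ell-1)$ and $k-(\ell-1)$. It shows that $h_s\notin EM_{k-(\ell-1)}+\ell M_k$, so that $\overline{E}$ does not divide $\overline{h}_s$.

Choose $s$ for which $v_s+\ell s/(\ell+1)$ is least. As $\overline{E}$ is squarefree, some $\pp\in\mathcal{P}$ does not contain $h_s$. Consider the image of $f$ in the graded ring of $S_{\pp}$, in degree $v_s+\ell s/(\ell+1)$. The monomial $\ell^{v_s}E^s$ occurs with a nonzero coefficient, and the other terms involve different powers of $E$. Hence $\nu_{\pp}(f)=v_s+\ell s/(\ell+1)$.
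\end{proof}

\subsection{The Action of $T$}

The following bound depends on $K$ only through the function $\kappa$.

\begin{theorem}\label{matrix}
We have $T(b_m)=\sum_{m'\ge m/\ell}C(m,m')\,b_{m'}$, where $C(m,m')\in\OO$ and
\begin{align*}
v\left(C(m,m')\right)\ge\frac{\ell\kappa(m')-\kappa(m)}{\ell^2-1}-1.
\end{align*}
\end{theorem}

\begin{proof}
By (\ref{hecke}), $T(b_m)$ lies in $M_K$ and vanishes to order at least $m/\ell$. This gives the integrality and the range of $m'$. By (\ref{hecke}) and Lemma \ref{conjugates}, every $\pp\in\mathcal{P}$ satisfies
\begin{align*}
\nu_{\pp}\left(T(b_m)\right)\ge\frac{\kappa(m)+\ell\, s(m)}{\ell+1}-1.
\end{align*}
Lemma \ref{orthogonal} then yields
\begin{align*}
v\left(C(m,m')\right)\ge\frac{\kappa(m)+\ell\left(s(m)-s(m')\right)}{\ell+1}-1.
\end{align*}
Finally, substitute $s(m)-s(m')=(\kappa(m')-\kappa(m))/(\ell-1)$.
\end{proof}

\section{Main Theorems}\label{main}

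\subsection{The Induction}

Fix $r\ge 1$ and a positive integer $u\equiv\beta\pmod{\ell^r}$. For $0\le i\le r$, put
\begin{align*}
u_i:=\left\lceil \frac{u}{\ell^i}\right\rceil=\frac{u+\delta_i}{\ell^i}.
\end{align*}
Then $\ell u_{i+1}=u_i+d_i$, so that $u_i\equiv u+d_0+\dots+d_{i-1}\pmod{\ell-1}$. From (\ref{wt}) we obtain
\begin{align*}
\kappa(u_i)=12u_i+w_i,\qquad \ell\kappa(u_{i+1})-\kappa(u_i)=(\ell-1)t_i.
\end{align*}
By Theorem \ref{matrix} we may write
\begin{align*}
L_i:=T^i(\Delta^u)=\sum_{m\ge u_i}a_i(m)\,b_m,\qquad a_{i+1}(m')=\sum_{m\ge u_i}a_i(m)\,C(m,m').
\end{align*}
For $m\ge u_i$, define the nonnegative integer
\begin{align*}
\rho_i(m):=\frac{\kappa(m)-\kappa(u_i)}{\ell-1}.
\end{align*}
Let $i<r$, $\rho=\rho_i(m)$, and $\rho'=\rho_{i+1}(m')$. Since valuations are integers, Theorem \ref{matrix} becomes
\begin{align}
v\left(C(m,m')\right)\ge\max\left(0,\left\lfloor\frac{t_i+\ell\rho'-\rho-1}{\ell+1}\right\rfloor\right).\label{cost}
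\end{align}

As in the proofs of Watson and Atkin, the induction must carry extra divisibility in the higher coordinates.

\begin{definition}
Let $A,\epsilon\ge 0$ be integers. We say that $L_i$ has \textit{type} $(A,\epsilon)$ if for all $m\ge u_i$,
\begin{align*}
v\left(a_i(m)\right)\ge A+\max\left(0,\left\lceil\frac{\rho_i(m)-\epsilon}{2}\right\rceil\right).
\end{align*}
\end{definition}

\begin{lemma}\label{step}
Let $i<r$. Suppose that $L_i$ has type $(A,\epsilon)$, and put $\xi:=t_i-\epsilon-1$. Then $L_{i+1}$ has type
\begin{enumerate}
\item $(A,1)$, if $\xi\ge -2$;
\item $(A,0)$, if $\xi\ge 1$;
\item $(A+1,1)$, if $\xi\ge\ell+1$;
\item $(A+1,0)$, if $\xi\ge\ell+2$;
\item $(A+1,3)$, if $\epsilon=0$, $w_i=0$, and $8d_i+1\equiv 0\pmod{\ell}$.
\end{enumerate}
\end{lemma}

\begin{proof}
We claim that
\begin{align}
v\left(a_{i+1}(m')\right)\ge A+\max\left(0,\left\lfloor\frac{\xi+\ell\rho'}{\ell+1}\right\rfloor\right).\label{claim}
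\end{align}
Consider one term $a_i(m)C(m,m')$. If $\rho\le\epsilon$, the bound is immediate from (\ref{cost}). If $\rho>\epsilon$, the floor in (\ref{cost}) falls short of the floor in (\ref{claim}) by at most $\lceil(\rho-\epsilon)/(\ell+1)\rceil$. This loss is covered by the extra valuation $\lceil(\rho-\epsilon)/2\rceil$ of $a_i(m)$. So (\ref{claim}) holds.

Because $\ell\ge 5$, we have
\begin{align*}
\frac{-2+\ell\rho'}{\ell+1}\ge\frac{\rho'}{2}\quad(\rho'\ge 1),\qquad\qquad \frac{1+\ell\rho'}{\ell+1}\ge\frac{\rho'+1}{2}\quad(\rho'\ge 1).
\end{align*}
Taking floors gives (1) and (2). Parts (3) and (4) follow from the same inequalities, applied with $\xi-(\ell+1)\ge 0$ in place of $\xi$.

For (5), we have $u_i\equiv-d_i\equiv 1/8\pmod{\ell}$, so that $24u_i\equiv 3\pmod{\ell}$. Also $w_i=0$, so that $b_{u_i}\equiv\Delta^{u_i}\pmod{\ell}$. By Jacobi's identity,
\begin{align*}
b_{u_i}\equiv (q^{\ell};q^{\ell})_{\infty}^{(24u_i-3)/\ell}\sum_{n\ge 0}(-1)^n(2n+1)q^{u_i+n(n+1)/2}\pmod{\ell}.
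\end{align*}
The exponent $u_i+n(n+1)/2$ is congruent to $(2n+1)^2/8$. It is divisible by $\ell$ only if the coefficient is, and hence $T(b_{u_i})\in\ell M_K$.

For $m>u_i$ we have $\kappa(m)\ge 12m>\kappa(u_i)$, so that $\rho_i(m)\ge 1$ and $v(a_i(m))\ge A+1$. Thus every $a_{i+1}(m')$ has valuation at least $A+1$. Since $\xi\ge -1$, part (1) also gives the lower bound
\begin{align*}
A+\left\lceil\frac{\rho'-1}{2}\right\rceil=A+1+\left\lceil\frac{\rho'-3}{2}\right\rceil.
\end{align*}
Together these prove (5).
\end{proof}

\begin{proof}[Proof of Theorem \ref{ThmDigits}]
We show that $L_i$ has type $(A_i,\epsilon_i)$ for $0\le i\le r$. This holds for $L_0=b_u$. Assume it for some $i<r$, and let $\xi=t_i-\epsilon_i-1$. Then $\xi\ge-2$, and $i$ is productive exactly when $\xi\ge\ell+1$.

If $\epsilon_{i+1}=1$, apply part (3) of Lemma \ref{step} when $i$ is productive, and part (1) when it is not. If $\epsilon_{i+1}=0$, there are two cases. When $3\le t_i\le\ell+1$, the index $i$ is not productive and part (2) applies. When $t_i\ge\ell+4$, it is productive and part (4) applies.

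In particular, $L_r\in\ell^{A_r}M_K$ for every choice of $u$. Lemma \ref{reduction} finishes the proof.
\end{proof}

\subsection{One Exponent and Many Primes}

Let $\alpha=a/b$ be in lowest terms, with $b\ge 2$ and $4<\alpha<28$. The weight $k:=\alpha/2$ is then a non-integer between 2 and 14. Put $N_r:=1+\ell+\dots+\ell^{r-1}$.

\begin{definition}
An integer $r\ge 1$ is \textit{critical} if $kN_r\in\Z$, and there is no $w\in\W$ with
\begin{align}
w<k\qquad\text{and}\qquad \ell^rw\equiv k(\ell^r-1)\pmod{12}.\label{crit}
\end{align}
\end{definition}

Notice that $k(\ell^r-1)=(\ell-1)kN_r$ is an integer here. The condition depends on $\ell$ only through its residue modulo $24b$. If $\ell\nmid 6b$, it is also periodic in $r$, because $N\mapsto\ell N+1$ permutes the residues modulo $24b$. So one critical integer gives a whole arithmetic progression of them.

\begin{theorem}\label{ThmCritical}
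With $\alpha$ as above, let $\ell>28b$ be prime. Then $e_r(\alpha,\ell)$ is at least the number of critical integers in $[1,r]$.
\end{theorem}

\begin{proof}
By Theorem \ref{ThmDigits}, it is enough to show that $r-1$ is productive whenever $r$ is critical.

Put $\beta_i:=(\beta+\delta_i)/\ell^i\in\OO$, so that $\ell\beta_{i+1}=\beta_i+d_i$. As $0<\beta<7/6$, induction gives $0<\beta_i<7/6$ for all $i$. Define $y_i\in\OO$ by
\begin{align}
w_i+12\beta_i=k+(\ell-1)y_i.\label{ydef}
\end{align}
Then $y_0=0$, and (\ref{wt}) becomes
\begin{align}
t_i=k+\ell y_{i+1}-y_i.\label{ty}
\end{align}
Multiplying by $\ell^i$ and summing over $i<n$, we find that
\begin{align*}
\ell^ny_n\equiv-kN_n\pmod{\Z}.
\end{align*}
Since $y_n$ is $\ell$-integral, it follows that $2by_n\in\Z$ for all $n$, and that $y_n\in\Z$ if $kN_n\in\Z$.

Next, $0\le w_i\le\ell+1$, so (\ref{ydef}) gives $-14<(\ell-1)y_i<\ell+13$. Because $\ell-1\ge 28b$, we have $-1/(2b)<y_i<1+1/(2b)$. Therefore
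\begin{align*}
0\le y_i\le 1\quad\text{ for all } i.
\end{align*}

Now let $r$ be critical. Then $r\ge 2$, since $k\notin\Z$, and $y_r\in\{0,1\}$. If $y_r=0$, then
\begin{align*}
w_r=k-12\beta_r<k,\qquad \ell^rw_r=k(\ell^r-1)-12\delta_r,
\end{align*}
so that $w_r$ would satisfy (\ref{crit}). Hence $y_r=1$.

By (\ref{ty}), the integer $t_{r-1}$ equals $k+\ell-y_{r-1}$. So $y_{r-1}$ must be the fractional part $\{k\}$, and
\begin{align*}
t_{r-1}=\ell+\lfloor k\rfloor.
\end{align*}
If $k>3$, then $t_{r-1}\ge\ell+3$ and we are done.

If $2<k<3$, then $t_{r-1}=\ell+2$, and we need $\epsilon_{r-1}=0$. Both $\{k\}$ and $1-\{k\}$ are at least $1/(2b)$, so $14<\ell\{k\}<\ell-14$. Therefore $t_{r-2}=k+\ell\{k\}-y_{r-2}$ lies between 15 and $\ell-11$, and indeed $\epsilon_{r-1}=0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{ThmPrimes}]
In each case $\ell+1=2bm$, where $m$ is congruent modulo 6 to $3$, $2a$, or $-a$, respectively. In each case $6\mid bm$, so that $\ell\equiv-1\pmod{12}$. For $r=2c$ we have $\ell^r\equiv 1\pmod{12}$, and
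\begin{align*}
kN_r=am\left(1+\ell^2+\dots+\ell^{2c-2}\right)\in\Z,\qquad k(\ell^r-1)\equiv-2amc\pmod{12}.
\end{align*}
Suppose that $r\equiv 2\pmod h$.

In case (i), $a$ and $c$ are odd, and $-2amc\equiv 6\pmod{12}$. Since $k<6$, the only candidates for $w$ in (\ref{crit}) are $0$ and $4$.

In case (ii), $3\nmid a$ and $c\equiv 1\pmod 3$, and $-2amc\equiv-4a^2c\equiv 8\pmod{12}$. Since $k<8$, the only candidates are $0,4,6$.

In case (iii), $\gcd(a,6)=1$ and $c\equiv 1\pmod 6$, and $-2amc\equiv 2a^2c\equiv 2\pmod{12}$. Since $k<14$, the only candidates are $0,4,6,8,10,12$.

No candidate lies in the required class, so every $r\equiv 2\pmod h$ is critical. There are $s$ such integers in $[1,h(s-1)+2]$, and Theorem \ref{ThmCritical} applies.
\end{proof}

We can now check the two examples from the Introduction. For $\alpha=9/2$, an integer $r$ is critical if $4\mid N_r$ and $\ell^r\not\equiv 1\pmod{16}$. This holds for $\ell\equiv 3\pmod 8$ and $r\equiv 2\pmod 4$, which proves (\ref{ex92}).

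For $\alpha=14/3$, an integer $r$ is critical if $3\mid N_r$ and $\ell^r\not\equiv 1\pmod{36}$. We may take $r=2$ when $\ell\equiv 2,5\pmod 9$, and $r=3$ when $\ell\equiv 7\pmod{12}$. These disjoint sets of primes have total density $1/3+1/4=7/12$.

\subsection{One Prime and Many Exponents}

We now choose $\alpha$ by prescribing the digits in (\ref{digits}). An eventually periodic sequence of digits gives a rational $\alpha$. If $\alpha$ is an integer, then the eventual period divides 2, because $\ell^2\equiv 1\pmod{24}$.

\begin{proof}[Proof of Theorem \ref{ThmEvery}]
(1) Begin with any finite string of digits. Append one more digit so that the sum is divisible by $\ell-1$. Let $d$ be the digit with $8d+1\equiv 0\pmod{\ell}$, and continue with infinitely many copies of the block
\begin{align*}
\ell-1,\quad d,\quad \ell-1,\quad \ell-1-d,\quad \ell-1.
\end{align*}
The periodic part is not constant, and it has two equal adjacent digits. So $\alpha$ is rational and non-integral. These exponents are dense in $\Z_{\ell}$, since the initial string is arbitrary.

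At the start of each block we have $w_i=0$. A digit $d_i=\ell-1$ gives $w_{i+1}=w_i$ and $t_i=w_i+12\ge 12$. By part (2) of Lemma \ref{step}, such a digit turns any type $(A,\epsilon)$ with $\epsilon\le 3$ into $(A,0)$.

By the proof of Theorem \ref{ThmDigits}, we enter the first block with a type $(A,\epsilon)$ in which $\epsilon\le 1$. Parts (2), (5), (2), (1), (2) of Lemma \ref{step} then give, in turn, the types
\begin{align*}
(A,0),\quad (A+1,3),\quad (A+1,0),\quad (A+1,1),\quad (A+1,0).
\end{align*}
Thus each block gains a power of $\ell$, and $e_r(\alpha,\ell)\rightarrow\infty$ by Lemma \ref{reduction}.

(2) Let $g:=\gcd(12,\ell-1)\in\{2,4,6\}$ and $D:=(\ell-1)(1-1/g)$. The solutions of $12d_0\equiv g\pmod{\ell-1}$ form one class modulo $(\ell-1)/g$, so we can choose one with $D<d_0\le\ell-1$. Let $d_1,d_2,\dots$ be any periodic sequence in the two digits $D$ and $\ell-1$, with least period at least 3. This gives infinitely many non-integral rational $\alpha$.

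For $i\ge 1$ we have $12d_i\equiv 0\pmod{\ell-1}$, and so $w_i=\omega(-g)=\ell-1-g$. Here we use that $\ell-1-g\neq 2$. For every $i\ge 0$ we have $w_{i+1}\ge w_i$ and $d_i\ge D$. Hence
\begin{align*}
t_i\ge w_{i+1}+\frac{12D}{\ell-1}=\ell+11-g-\frac{12}{g}\ge\ell+3.
\end{align*}
Every index is productive, and Theorem \ref{ThmDigits} gives $e_r(\alpha,\ell)\ge r$.
\end{proof}

\section{The Primes 2, 3, and 5}\label{small}

\subsection{The Hauptmodul}

In this section $\ell\in\{2,3,5\}$ and $\lambda:=12/(\ell-1)$. The function
\begin{align*}
x:=\left(\frac{\eta(\ell\tau)}{\eta(\tau)}\right)^{2\lambda}=q+\cdots
\end{align*}
is a Hauptmodul for $\Gamma_0(\ell)$. It satisfies $x^{\ell-1}=\Delta(\ell\tau)/\Delta(\tau)$ and $x(-1/(\ell\tau))=\ell^{-\lambda}/x(\tau)$. We have the classical relation $j=P(x)/x$, where
\begin{align*}
P(x)&=(1+2^8x)^3 && (\ell=2),\\
P(x)&=(1+3^3x)(1+3^5x)^3=1728x+(1-2\cdot 3^5x-3^9x^2)^2 && (\ell=3),\\
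P(x)&=(1+2\cdot 5^3x+5^5x^2)^3 && (\ell=5);
\end{align*}
see, e.g., \cite{Maier}. Write $P=\sum P_nx^n$ and $\theta:=\lambda\ell/(\ell+1)$. From these formulas,
\begin{align}
v(P_n)\ge\theta n\quad (n\ge 2),\qquad P_{\ell+1}=\ell^{\theta(\ell+1)}.\label{Pn}
\end{align}

For $a\in\Z$, the function $U(x^a)$ is modular for $\Gamma_0(\ell)$, has no poles away from the cusps, and has integer Fourier coefficients. Therefore
\begin{align*}
U(x^a)=\sum_{b\ge a/\ell}c(a,b)\,x^b,
\end{align*}
a finite sum with $c(a,b)\in\Z$. The bound in the next lemma is of the kind used by Watson and Atkin \cite{Watson}, \cite{Atkin68}.

\begin{lemma}\label{smallmatrix}
Let $h=\ell b-a\ge 0$. Then
\begin{align*}
v\left(c(a,b)\right)\ge\frac{\lambda h}{\ell+1}-1.
\end{align*}
If $h<\ell$, then $c(a,b)=p_{-2\lambda a}(h)$.
\end{lemma}

\begin{proof}
Put $X_{\mu}:=x((\tau+\mu)/\ell)$ and $Y_{\mu}:=\ell^{-\lambda}/X_{\mu}$, for $0\le\mu<\ell$. The transformation law of $x$ gives $P(Y_{\mu})/Y_{\mu}=j=P(x)/x$, while $Y_{\mu}\neq x$. Dividing by $Y_{\mu}-x$, we find that $Y_{\mu}$ is a root of
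\begin{align*}
\sum_{m,n\ge 1}P_{m+n}\,Y^mx^n=1.
\end{align*}
Let $\nu$ be the Gauss valuation on $\Q(x)$ which extends $v$ and has $\nu(x)=-\theta$, and extend it to the $Y_{\mu}$. By (\ref{Pn}), the coefficient of $Y^m$ has valuation at least $\theta m$, with equality for the top degree $m=\ell$. So $\nu(Y_{\mu})=-\theta$, and $\nu(X_{\mu})=-\lambda/(\ell+1)$.

From $\ell\, U(x^a)=\sum_{\mu}X_{\mu}^a$ we now get $v(c(a,b))-\theta b\ge-1-\lambda a/(\ell+1)$. This is the stated bound.

If $h<\ell$, then $b$ is the first index in the sum. So $c(a,b)$ is the coefficient of $q^{a+h}$ in
\begin{align*}
x^a=q^a(q;q)_{\infty}^{-2\lambda a}(q^{\ell};q^{\ell})_{\infty}^{2\lambda a},
\end{align*}
and the last factor does not contribute.
\end{proof}

\subsection{Exact Valuations}

Fix integers $u$ and $u_0$, and let $d_0,d_1,\dots$ be the $\ell$-adic digits of $-u_0$. Put $u_i:=\lceil u_0/\ell^i\rceil$, so that $\ell u_{i+1}=u_i+d_i$. For $m\in\Z$, define
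\begin{align*}
f_m:=\Delta^ux^{m-u}=\Delta(\ell\tau)^ux^{m-\ell u}=q^m+\cdots.
\end{align*}
Then
\begin{align*}
U(f_m)=\Delta^u\,U(x^{m-\ell u})=\sum_{m'\ge m/\ell}c(m-\ell u,m'-u)\,f_{m'}.
\end{align*}

By a \textit{path} we mean a sequence of nonnegative integers $n_0=0,n_1,\dots,n_r$ for which every
\begin{align*}
h_i:=d_i+\ell n_{i+1}-n_i
\end{align*}
is nonnegative. Its \textit{value} is the product of the integers
\begin{align*}
c_i:=c(u_i+n_i-\ell u,\ u_{i+1}+n_{i+1}-u),\qquad 0\le i<r.
\end{align*}
The coefficient of $f_{u_r+n}$ in $U^r(f_{u_0})$ is the sum of the values of the paths with $n_r=n$. Lemma \ref{smallmatrix} applies to $c_i$ with $h=h_i$. For the zero path, it gives
\begin{align}
c_i=p_{2\lambda z_i}(d_i),\qquad z_i:=\ell u-u_i\equiv d_i\pmod{\ell}.\label{zeropath}
\end{align}
We will use the polynomials $p_{\gamma}(0)=1$, $p_{\gamma}(1)=-\gamma$, and
\begin{align}
p_{\gamma}(2)=\frac{\gamma(\gamma-3)}{2},\quad p_{\gamma}(3)=-\frac{\gamma(\gamma-1)(\gamma-8)}{6},\quad p_{\gamma}(4)=\frac{\gamma(\gamma-1)(\gamma-3)(\gamma-14)}{24}.\label{polys}
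\end{align}

Lower bounds in terms of digits for the coefficients of positive powers of $x$ were found by Jenkins, Keck, and Moss \cite{JKM}, \cite{JK}. We obtain equalities by isolating a single path.

\begin{lemma}\label{paths23}
Let $\ell\in\{2,3\}$, and put $\phi:=3$ if $\ell=2$, and $\phi:=1$ if $\ell=3$. The value of the zero path has valuation $\phi\sum_{i<r}d_i$. The value of any other path has larger valuation.
\end{lemma}

\begin{proof}
By (\ref{zeropath}) and (\ref{polys}), a digit 0 contributes the factor 1 to the zero path. For $\ell=2$, a digit 1 contributes $-24z_i$. For $\ell=3$, the digits 1 and 2 contribute $-12z_i$ and $18z_i(4z_i-1)$. Since $z_i\equiv d_i\pmod{\ell}$, each factor has valuation $\phi d_i$.

For a general path, Lemma \ref{smallmatrix} gives $v(c_i)\ge 4h_i-1$ if $\ell=2$, and $v(c_i)\ge 3h_i/2-1$ if $\ell=3$. As $c_i$ is an integer, $v(c_i)\ge\phi h_i$ in both cases. Finally,
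\begin{align*}
\sum_{i<r}h_i=\sum_{i<r}d_i+(\ell-1)\sum_{0<i<r}n_i+\ell n_r,
\end{align*}
which exceeds $\sum_{i<r}d_i$ unless the path is zero.
\end{proof}

\begin{lemma}\label{paths5}
Let $\ell=5$ and $u_0=u$. Let $A$ be the number of $i<r$ with $d_i\ge 3$. The value of any nonzero path has valuation greater than $A$. The value of the zero path has valuation at least $A$, with equality if and only if no $i<r$ has both $d_i\ge 3$ and $d_{i+1}\equiv d_0+3\pmod 5$.
\end{lemma}

\begin{proof}
Put $g_i:=1$ if $d_i\ge 3$, and $g_i:=0$ otherwise. By Lemma \ref{smallmatrix},
\begin{align*}
v(c_i)\ge\max\left(0,\left\lfloor\frac{d_i+5n_{i+1}-n_i-1}{2}\right\rfloor\right)\ge g_i+2n_{i+1}-n_i.
\end{align*}
The second inequality is trivial if $d_i=n_{i+1}=0$. Otherwise it follows from $d_i+n_{i+1}-1\ge 2g_i$. Summing over $i$, the value of a path has valuation at least $A+n_1+\dots+n_r$.

For the zero path, we have $u\equiv-d_0\pmod 5$ and $u_i\equiv-d_i-5d_{i+1}\pmod{25}$. So $c_i=p_{\gamma}(d_i)$, where
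\begin{align*}
\gamma=6z_i\equiv 6d_i+5(d_{i+1}-d_0)\pmod{25}.
\end{align*}
By (\ref{polys}), $c_i$ is a 5-adic unit if $d_i\le 2$. It is a unit times $\gamma-8$ if $d_i=3$, and a unit times $\gamma-14$ if $d_i=4$. In both cases this last factor is congruent to $5(d_{i+1}-d_0+2)$ modulo 25.
\end{proof}

\begin{proof}[Proof of Theorem \ref{ThmSmall}]
Take $u_0=u\equiv\beta\pmod{\ell^{r+1}}$, so that the digits $d_0,\dots,d_r$ agree with those in (\ref{digits}). We have
\begin{align*}
U^r(f_u)=U^r(\Delta^u)=\sum_{n\ge 0}p_{24u}(\ell^rn+\delta_r)\,q^{u_r+n}.
\end{align*}
Every coefficient is an integral combination of values of paths. The first coefficient, $p_{24u}(\delta_r)$, is the sum of the values of the paths with $n_r=0$, and the zero path is among them.

Let $V$ denote $\phi\sum_{i<r}d_i$ if $\ell\le 3$, and $A_r$ if $\ell=5$. Suppose first that $\ell=5$ and that some $i<r$ has $d_i\ge 3$ and $d_{i+1}\equiv d_0+3\pmod 5$. Then all coefficients have valuation at least $V+1$, by Lemma \ref{paths5}. In every other case, Lemmas \ref{paths23} and \ref{paths5} show that all coefficients have valuation at least $V$, and that the first has valuation exactly $V$.

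The number $V$ does not depend on $u$. The theorem follows on letting $u\rightarrow\beta$ in $\Z_{\ell}$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{CorBrent}]
Let $\ell\in\{2,3\}$, and choose $r$ with $\ell^r>s$. For $0\le n\le s$, take $u_0=-n$. Then $u_r=0$, so the first coefficient of $U^r(f_{-n})$ is the constant term of $f_{-n}$. By Lemma \ref{paths23} it has valuation $\phi\Sigma_{\ell}(n)$, whatever the value of $u$. The choice $n=s$, $u=-s$ settles the case of $\Delta^{-s}$.

The choice $u=0$ shows that the constant term of $x^{-n}$ has valuation $\phi\Sigma_{\ell}(n)$. Write
\begin{align*}
j^s=x^{-s}P(x)^s=\sum_{m\ge 0}Q_mx^{m-s},\qquad Q_0=1.
\end{align*}
The factorizations of $P$ give $v(Q_m)\ge 8m$ for $\ell=2$, and $v(Q_m)\ge 3m$ for $\ell=3$. In both cases $v(Q_m)>\phi m$ for $m\ge 1$.

Terms with $m>s$ have no constant term. For $1\le m\le s$ we have $\Sigma_{\ell}(s-m)\ge\Sigma_{\ell}(s)-m$, so the constant term of $Q_mx^{m-s}$ has valuation greater than $\phi\Sigma_{\ell}(s)$. The term $m=0$ therefore determines the valuation.
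\end{proof}

\section{Appendix}

Table \ref{table1} lists the quantities in (\ref{digits}) and (\ref{wt}) for six pairs $(\alpha,\ell)$. A bar marks a block which repeats forever. By Theorem \ref{ThmDigits}, the first three rows give (\ref{ram}), and the last three prove Corollary \ref{CorCW}.

\begin{table}[hbt!]
\begin{center}
\renewcommand{\arraystretch}{1.35}
\begin{tabular}{c|c|l|l|l|l}
$\alpha$ & $\ell$ & $d_0,d_1,\dots$ & $w_1,w_2,\dots$ & $t_0,t_1,\dots$ & Productive $i$\\
\hline
$-1$ & 5 & $4,\overline{4,3}$ & $\overline{0}$ & $12,\overline{12,9}$ & all\\
$-1$ & 7 & $5,\overline{6,4}$ & $\overline{0}$ & $10,\overline{12,8}$ & $0$ and all odd $i$\\
$-1$ & 11 & $6,\overline{10,5}$ & $\overline{8}$ & $16,\overline{20,14}$ & all\\
$-1/2$ & 7 & $6,\overline{6,5}$ & $\overline{0}$ & $12,\overline{12,10}$ & all\\
$-1/2$ & 17 & $11,\overline{16,10}$ & $\overline{12,12,4,4}$ & $21,\overline{24,11,16,20}$ & $i\equiv 0,1\pmod 4$\\
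$-1/3$ & 19 & $14,\overline{18,13}$ & $\overline{12,12,0,0,6,6}$ & $22,\overline{24,8,12,15,18,21}$ & $i\equiv 0,1\pmod 6$
\end{tabular}
\caption{Digits and productive indices}\label{table1}
\end{center}
\end{table}

The borderline value $t_i=\ell+2$ occurs only in the last row. There it is preceded by $t_{i-1}=18$, so that $\epsilon_i=0$ and the index is productive.

\end{document}
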